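\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\Cu}{\mathrm{Cu}(N)}
\newcommand{\Se}{\mathrm{Se}(N)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title[Klingenberg's Lemma for Finsler Submanifolds]{A Short Proof of Klingenberg's Lemma for Submanifolds of a Finsler Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a closed submanifold of a complete reversible Finsler manifold. Bhowmick and Prasad proved that a cut point nearest to $N$ is a focal point or the midpoint of an $N$-geodesic loop. In this article, we derive their theorem from the connectedness of two metric balls, without lifting curves and without the structure theory of the cut locus. The proof applies to every local minimum of the distance on the cut locus, compact or not. We also give short proofs of their results on the characterization and the deformation of the cut locus.
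\end{abstract}

\maketitle

\section{Introduction}

A geodesic that leaves a point of a complete Riemannian manifold realizes the distance from that point until it reaches the \emph{cut locus}. Klingenberg \cite{Kli59} found that a nearest cut point is either a conjugate point or the midpoint of a geodesic loop, and this has become a basic tool for estimating the injectivity radius. His lemma was carried over to compact Riemannian submanifolds by Singh \cite{Sin87}, and to length spaces by Shankar and Sormani \cite{SS09}. A version for two points is due to Innami, Shiohama and Soga \cite{ISS12}, and was sharpened by Xu \cite{Xu16,Xu18}.

In a Finsler manifold the vectors normal to a submanifold $N$ form only a bundle of cones. The theory of the cut locus $\Cu$ in this setting was developed by Bhowmick and Prasad \cite{BP24}, and it culminates in a version of Klingenberg's lemma \cite[Theorem 4.16]{BP24}. Our purpose is to give a simple proof of that theorem, in the following stronger form.

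\begin{thmA}[Theorem \ref{thm:loop}]\label{thmA}
Let $N$ be a closed submanifold of a forward complete, reversible Finsler manifold, and let $x_0$ be a local minimum point of $d(N,\cdot)$ on $\Cu$. Then either $x_0$ is a focal point of $N$ along every $N$-segment ending at $x_0$, or exactly two $N$-segments end at $x_0$. In the latter case they can be joined at $x_0$ to form an $N$-geodesic loop. Up to reversal, it is the only such loop that meets $\Cu$ just once and does so at $x_0$.
\end{thmA}

In \cite{BP24}, the loop is obtained when $x_0$ is not a focal point at all, and local minima are allowed only if $\Cu$ is compact. The proof there follows \cite{ISS12,Xu16}. One minimizes $d(N,x)+d(x,q)$ on $\Cu$, lifts a sequence of minimizers to the normal cone bundle, and passes to a limit by the Arzel\`a--Ascoli theorem in a pulled back metric. A further argument reduces local minima to global ones.

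The shortest earlier argument known to us, and the closest to ours, is that of Xu \cite[Lemma 3.2]{Xu18} for a point in a Riemannian manifold. He takes a second segment from the classification of cut points, joins the two segments by short minimizers, and shows by a perimeter estimate that these avoid the cut locus. He then compares two lifts of a minimizer, one by a local inverse of the exponential map and one by its inverse on the complement of the cut locus. The idea of connecting two segments through a region free of cut points comes from \cite{ISS12,Xu16,Xu18}, and the observation that one non-conjugate segment suffices is Xu's.

Our simplification is to study the set of all $N$-segments ending at $x_0$ before focal points are mentioned. If this set splits into two pieces, then two balls of radius $\epsilon$, centered on one segment from each piece at distance $\epsilon$ from $x_0$, are disjoint because they are connected. Hence the two segments arrive from opposite directions (Lemma \ref{lemma:balls}). No connecting minimizer is constructed, no curve is lifted, and the exponential map is never inverted. In particular, we need neither the classification of cut points nor the description of $M\setminus\Cu$ by the normal exponential map. For Finsler submanifolds these two inputs of Xu's argument are \cite[Theorems 4.6 and 4.9]{BP24}, proved there with the help of the index form. Our argument also explains the alternative in Theorem \ref{thmA}: unless the loop exists, the $N$-segments ending at $x_0$ form a connected set.

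The same elementary lemmas shorten the other three results announced in the introduction of \cite{BP24}. We include them for completeness; Theorem \ref{thmA} does not depend on them. Here $\Se$ is the set of points at which two or more $N$-segments end, and $F$ need not be reversible.

\begin{thmA}[Theorems \ref{thm:char} and \ref{thm:deform}]\label{thmB}
Under the conventions below, the following hold.
\begin{enumerate}
\item The endpoint of an $N$-segment lies in $\Cu$ if and only if it lies in $\Se$ or is the first focal point along that segment.
\item $\Cu=\overline{\Se}$.
\item $N$ is a strong deformation retract of $M\setminus\Cu$. If all cut times are finite, then $\Cu$ is a strong deformation retract of $M\setminus N$.
\end{enumerate}
\end{thmA}

The finiteness assumption in (3) is not stated in \cite{BP24}, but it cannot be omitted (Remark \ref{rmk:finite}).

\subsection*{Conventions}
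We fix a connected, forward complete Finsler manifold $(M,F)$ without boundary, and a nonempty embedded submanifold $N\ne M$ without boundary which is a closed subset of $M$. As in \cite{BP24}, we assume that
\begin{equation}\tag{H}\label{H}
N \text{ is compact, or } F \text{ is also backward complete.}
\end{equation}
This is automatic for reversible $F$.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} lists the textbook facts we use. Section \ref{sec:sub} contains the definitions and three elementary lemmas. Theorem \ref{thmA} is proved in Section \ref{sec:loops}, and Theorem \ref{thmB} in the rest of Section \ref{sec:main}.

\section{Preliminaries on Finsler Geometry}\label{sec:prelim}

We write $d$ for the Finsler distance, $g_{\bv}$ for the fundamental tensor, and $\gamma_{\bv}(t)=\exp(t\bv)$ for the geodesic with initial velocity $\bv$. The Legendre transformation $\mathfrak L(\bv)=g_{\bv}(\bv,\cdot)$, with $\mathfrak L(0)=0$, is a homeomorphism $TM\to T^*M$ and a diffeomorphism away from the zero sections. The following can be found in \cite{BCS00,Oht21}.

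\begin{enumerate}[(F1)]
\item The distance is continuous and induces the topology of $M$. The exponential map is continuous, and smooth away from the zero section. A geodesic is determined by its velocity at any one time.
\item A piecewise smooth unit-speed curve whose length is the distance from its initial point to its endpoint is a geodesic, and so has no corner. It is called a \emph{minimizer}.
\item (Hopf--Rinow) Any two points are joined by a minimizer. If $F$ is backward complete, then the sets $\{p\mid d(p,x)\le R\}$ are compact.
\item (First variation) For a smooth family of nonconstant geodesics $c_s:[0,1]\to M$ with unit tangent $T$, the derivative of the length is $\big[\mathfrak L(T)(\partial_sc_s)\big]_0^1$.
\end{enumerate}

The metric is \emph{reversible} if $F(-\bv)=F(\bv)$ for all $\bv$. Then $d$ is symmetric, reversed geodesics are geodesics, and $\mathfrak L(-\bv)=-\mathfrak L(\bv)$. Note that the ball $B(y,r)=\{x\mid d(y,x)<r\}$ is connected, since a curve from $y$ of length less than $r$ stays in it.

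\section{Submanifolds in Finsler Manifolds}\label{sec:sub}

\subsection{Normal Cones and the Cut Locus}
The \emph{normal cone bundle} $\nu$ of $N$ is the preimage under $\mathfrak L$ of the annihilator of $TN$. It is closed in $TM$, and its nonzero vectors form a smooth manifold $\hat\nu$ of dimension $\dim M$. Let $S(\nu)$ be the set of its unit vectors, and put $\exp^\nu=\exp|_\nu$. If $\bv\in\hat\nu$ is a critical point of $\exp^\nu|_{\hat\nu}$, then $\exp^\nu(\bv)$ is a \emph{focal point} of $N$ along $\gamma_{\bv}$. Otherwise $\exp^\nu$ is injective near $\bv$, by the inverse function theorem.

\begin{defn}
For $\bu\in S(\nu)$ and $\ell>0$, the curve $\gamma_{\bu}|_{[0,\ell]}$ is an \emph{$N$-segment} if $d(N,\gamma_{\bu}(\ell))=\ell$. It is an \emph{$N$-geodesic loop} if $\gamma_{\bu}(\ell)\in N$ and $\dot\gamma_{\bu}(\ell)\in\nu$. The \emph{cut time} of $\bu$ and the \emph{cut locus} of $N$ are
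\[
\rho(\bu)=\sup\{t\ge0\mid d(N,\gamma_{\bu}(t))=t\},\qquad
\Cu=\{\gamma_{\bu}(\rho(\bu))\mid \rho(\bu)<\infty\}.
\]
The \emph{separating set} $\Se$ consists of the points at which at least two $N$-segments end.
\end{defn}

Like \cite{BP24}, we take from Alves and Javaloyes \cite{AJ19} the fact that a normal geodesic minimizes the distance from $N$ for a short time, that is, $\rho(\bu)>0$ for all $\bu\in S(\nu)$. Its only role is to ensure that $\Cu\cap N=\emptyset$.

\subsection{Minimizing Vectors}
Consider the closed sets
\[
\D=\{\bv\in\nu\mid d(N,\exp^\nu(\bv))=F(\bv)\},\qquad
\D_x=\{\bv\in\D\mid\exp^\nu(\bv)=x\}.
\]
By the triangle inequality, for $\bu\in S(\nu)$ and $t\ge0$ we have $t\bu\in\D$ if and only if $t\le\rho(\bu)$. If $x\in N$, then $\D_x$ consists of the zero vector at $x$. If $x\notin N$, then the vectors $\ell\bu\in\D_x$ correspond bijectively to the $N$-segments $\gamma_{\bu}|_{[0,\ell]}$ ending at $x$. The three lemmas below are standard arguments, written in this notation.

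\begin{lemma}\label{lemma:before}
If $0\le t<\rho(\bu)$ and $x=\gamma_{\bu}(t)$, then $\D_x=\{t\bu\}$ and $x\notin\Cu$. In particular, $\Se\subset\Cu$.
\end{lemma}
\begin{proof}
We may assume $t>0$. Choose $t'\in(t,\rho(\bu))$. Any $N$-segment ending at $x$, followed by $\gamma_{\bu}|_{[t,t']}$, has length $t'=d(N,\gamma_{\bu}(t'))$. It is therefore a geodesic, and so coincides with $\gamma_{\bu}$. Thus $\D_x=\{t\bu\}$, and this set contains no vector of the form $\rho(\bu')\bu'$.
\end{proof}

\begin{lemma}\label{lemma:open}
Each $\D_x$ is nonempty. If $x_j\to x$ and $\bv_j\in\D_{x_j}$, then a subsequence of $\bv_j$ converges to a vector of $\D_x$. Consequently, for every open $W\subset\nu$ the set
\[
U(W)=\{x\in M\mid\D_x\subset W\}
\]
is open.
\end{lemma}
\begin{proof}
Fix $R>d(N,x)$. By \eqref{H} and (F3), the set $K=\{p\in N\mid d(p,x)\le R\}$ is compact. Hence $d(N,x)$ is realized by a minimizer, which is normal to $N$ by (F4). So $\D_x\ne\emptyset$.

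Since $F(\bv_j)+d(x_j,x)\to d(N,x)$, for large $j$ the vector $\bv_j$ is based in $K$ and has norm at most $R$. A subsequence therefore converges, and its limit lies in $\D_x$ by continuity. If all $\bv_j$ lie outside $W$, so does the limit. Thus $M\setminus U(W)$ is closed.
\end{proof}

\begin{lemma}\label{lemma:interior}
Suppose $\D_x=\{\bv\}$ with $\bv\ne0$, and $\exp^\nu$ is injective on an open neighborhood $W$ of $\bv$. Then $\bv$ is an interior point of $\D$ in $\nu$, and $x\notin\Cu$.
\end{lemma}
\begin{proof}
If $\bw\in W$ is close to $\bv$, then $y=\exp^\nu(\bw)$ lies in $U(W)$. Injectivity forces the nonempty set $\D_y\subset W$ to be $\{\bw\}$, so $\bw\in\D$. In particular, $t\bv\in\D$ for some $t>1$, and Lemma \ref{lemma:before} gives $x\notin\Cu$.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Existence of \texorpdfstring{$N$}{N}-Geodesic Loops}\label{sec:loops}

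\begin{thm}\label{thm:loop}
Let $F$ be reversible, let $x_0$ be a local minimum point of $d(N,\cdot)$ on $\Cu$, and put $\ell=d(N,x_0)$. Then at least one of the following holds.
\begin{enumerate}
\item $x_0$ is a focal point of $N$ along every $N$-segment ending at $x_0$.
\item Exactly two $N$-segments end at $x_0$. One of them, followed by the reverse of the other, is an $N$-geodesic loop $\gamma:[0,2\ell]\to M$, and $\gamma(t)\in\Cu$ only for $t=\ell$. Up to reversal, $\gamma$ is the only $N$-geodesic loop that meets $\Cu$ just once and does so at $x_0$.
\end{enumerate}
\end{thm}

The proof rests on the next lemma, in which focal points play no part.

\begin{lemma}\label{lemma:balls}
In the setting of Theorem \ref{thm:loop}, suppose that $\D_{x_0}$ is not connected. Then exactly two $N$-segments $\gamma_1,\gamma_2$ end at $x_0$, and $\dot\gamma_1(\ell)=-\dot\gamma_2(\ell)$.
\end{lemma}
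\begin{proof}
As $\nu$ is metrizable, we can cover $\D_{x_0}$ by disjoint open sets $W_1,W_2\subset\nu$, both of which meet it. For $i=1,2$, take any $\bv_i\in\D_{x_0}\cap W_i$, and let $\gamma_i$ be the corresponding $N$-segment. By the hypothesis on $x_0$ and Lemma \ref{lemma:open}, we can choose $\epsilon\in(0,\ell)$ so small that
\begin{enumerate}[\quad(a)]
\item $d(N,\cdot)\ge\ell$ on $\Cu\cap B(x_0,2\epsilon)$,
\item $B(x_0,2\epsilon)\subset U(W_1\cup W_2)$, and
\item $(1-\epsilon/\ell)\bv_i\in W_i$ for $i=1,2$.
\end{enumerate}
Put $y_i=\gamma_i(\ell-\epsilon)$ and $B_i=B(y_i,\epsilon)$. The triangle inequality gives $B_i\subset B(x_0,2\epsilon)$ and $d(N,\cdot)<\ell$ on $B_i$. By (a), the ball $B_i$ contains no cut point, so $\D_x$ is a single vector for each $x\in B_i$ (Lemma \ref{lemma:before}). By (b), $B_i$ is then covered by the disjoint open sets $U(W_1)$ and $U(W_2)$, and by (c) its center lies in $U(W_i)$. Since $B_i$ is connected, $B_i\subset U(W_i)$. Hence
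\[
B_1\cap B_2=\emptyset .
\]
It follows that $d(y_1,y_2)\ge2\epsilon$, for the midpoint of a shorter curve would lie in both balls. The curve which runs from $y_1$ to $x_0$ along $\gamma_1$, and then back along $\gamma_2$ to $y_2$, has length $2\epsilon$. By (F2) it has no corner, that is, $\dot\gamma_1(\ell)=-\dot\gamma_2(\ell)$.

By this equation each of $\bv_1,\bv_2$ determines the other. They were chosen independently, so each $W_i$ contains just one vector of $\D_{x_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loop}]
If (1) fails, then $\exp^\nu$ is injective near some $\bv\in\D_{x_0}$. So $\bv$ is an isolated point of $\D_{x_0}$, and by Lemma \ref{lemma:interior} it is not the only point. Thus $\D_{x_0}$ is not connected, and Lemma \ref{lemma:balls} applies. The segment $\gamma_1$, followed by the reverse of $\gamma_2$, is a geodesic $\gamma$ with $\dot\gamma(2\ell)=-\dot\gamma_2(0)\in\nu$. By Lemma \ref{lemma:before}, this loop meets $\Cu$ only at time $\ell$.

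Let $\eta:[0,b]\to M$ be any $N$-geodesic loop which meets $\Cu$ only at time $a$, with $\eta(a)=x_0$. Then $\rho(\dot\eta(0))\ge a$ and $\rho(-\dot\eta(b))\ge b-a$. So $\eta|_{[0,a]}$ and the reverse of $\eta|_{[a,b]}$ are $N$-segments ending at $x_0$. Hence $b=2\ell$, and $\eta$ is $\gamma$ or its reverse.
\end{proof}

\begin{remark}
Uniqueness has to be understood with the crossings counted by the parameter. If $N$ is a point of a circle, the loop that goes three times around also has the cut point as its midpoint.
\end{remark}

\begin{remark}
In the Euclidean plane, $\D_{x_0}$ is a point if $N$ is a noncircular ellipse, a circle if $N$ is a circle, and a pair if $N$ consists of two points. For compact submanifolds of Euclidean space, Lemma \ref{lemma:balls} may be compared with \cite[Lemma 3.2]{AKC+19}, where a reach attaining pair that is not a bottleneck is shown to force an arc of a circle into the submanifold.
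\end{remark}

\subsection{Characterization of the Cut Locus}
From now on $F$ need not be reversible. Theorem \ref{thmB} needs one more ingredient, Jacobi's necessary condition. The proof below is a finite-dimensional form of the classical argument by cutting a corner; for a similar use of an excess function see \cite[Section 2]{Xu18}. We use Whitehead's local theory of geodesics \cite[Chapter 6]{BCS00}: each point has a coordinate neighborhood $V$ such that distinct points of $V$ are joined by a unique minimizer, depending smoothly on its endpoints, and all geodesics starting in $V$ and shorter than some fixed $r>0$ minimize.

\begin{lemma}\label{lemma:jacobi}
If $0<\ell<\rho(\bu)$, then $\ell\bu$ is not a critical point of $\exp^\nu$.
\end{lemma}
\begin{proof}
Let $\bv_s=\ell_s\bu_s$, with $\bu_s\in S(\nu)$, be a smooth curve in $\hat\nu$ through $\bv_0=\ell\bu$. Put $q_s=\exp^\nu(\bv_s)$ and assume $\dot q_0=0$. We must show that $\dot\bv_0=0$.

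Work in coordinates around $q_0$ as above, and fix a small $\epsilon>0$. Put
\[
y_s=\gamma_{\bu_s}(\ell_s-\epsilon),\qquad z=\gamma_{\bu}(\ell+\epsilon),\qquad h=d(\cdot,z),\qquad p_s=\mathfrak L(\dot\gamma_{\bu_s}(\ell_s)).
\]
The function
\[
G(s,x)=(\ell_s-\epsilon)+d(y_s,x)+h(x)-(\ell+\epsilon)
\]
is smooth near $(0,q_0)$ and vanishes at that point. It is nonnegative, because $d(N,z)=\ell+\epsilon$. By (F4) and the normality of $\bu_s$,
\[
a_s:=\partial_xG(s,q_s)=p_s+dh_{q_s},\qquad \dot\ell_s=p_s(\dot q_s).
\]
We have $a_0=0$, as $(0,q_0)$ is a minimum point of $G$. Thus $G(s,q_s)=\ell_s+h(q_s)-\ell-\epsilon$ has derivative $a_s(\dot q_s)=O(s^2)$, and so $G(s,q_s)=O(|s|^3)$. For a small fixed $\lambda>0$ and all small $s$, Taylor's formula in the coordinates gives
\[
0\le G(s,q_s-\lambda a_s)\le G(s,q_s)-\tfrac{\lambda}{2}|a_s|^2 .
\]
Hence $\dot a_0=0$. Together with $\dot q_0=0$, this yields $\dot p_0=0$ and $\dot\ell_0=0$. But $\bv_s$ is recovered smoothly from $(q_s,p_s,\ell_s)$: apply $\mathfrak L^{-1}$, follow the geodesic flow for time $-\ell_s$, and multiply by $\ell_s$. Therefore $\dot\bv_0=0$.
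\end{proof}

\begin{prop}\label{prop:rho}
The map $\rho:S(\nu)\to(0,\infty]$ is continuous.
\end{prop}
\begin{proof}
If $0<t<\rho(\bu)$, then $t\bu$ is an interior point of $\D$ by Lemmas \ref{lemma:before}, \ref{lemma:jacobi} and \ref{lemma:interior}. So $\rho\ge t$ near $\bu$. If $t>\rho(\bu)$, then $t\bu$ lies outside the closed set $\D$, so $\rho<t$ near $\bu$.
\end{proof}

For $x\notin\Se$, let $\Phi(x)$ be the unique vector of $\D_x$. The map $\Phi:M\setminus\Se\to\nu$ is injective, and it is continuous because $\Phi^{-1}(W)=U(W)\setminus\Se$. For a point in a Riemannian manifold, the density statement in the next theorem goes back to Bishop \cite{Bis77} and Wolter \cite{Wol79}. The proof in \cite{BP24} also uses invariance of domain.

\begin{thm}\label{thm:char}
The endpoint $q$ of an $N$-segment $\gamma$ lies in $\Cu$ if and only if $q\in\Se$ or $q$ is the first focal point of $N$ along $\gamma$. Moreover, $\Cu=\overline{\Se}$.
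\end{thm}
\begin{proof}
By Lemma \ref{lemma:jacobi}, there is no focal point along $\gamma$ before $q$, and if $q$ is focal along $\gamma$ then $q\in\Cu$. If $q\in\Se$, then $q\in\Cu$ by Lemma \ref{lemma:before}. If neither holds, then $q\notin\Cu$ by Lemma \ref{lemma:interior}.

Next, suppose $\exp^\nu(\rho(\bu_j)\bu_j)\to x$. By Lemma \ref{lemma:open} the base points converge along a subsequence, so we may assume $\bu_j\to\bu\in S(\nu)$. Proposition \ref{prop:rho} gives $\rho(\bu)=d(N,x)<\infty$ and $x=\exp^\nu(\rho(\bu)\bu)$. Thus $\Cu$ is closed, and contains $\overline{\Se}$.

Conversely, $\Phi$ maps the open set $O=M\setminus(N\cup\overline{\Se})$ continuously and injectively into the manifold $\hat\nu$ of the same dimension. By invariance of domain, the subset $\Phi(O)$ of $\D$ is open in $\hat\nu$. For $x\in O$ we thus have $t\Phi(x)\in\D$ for some $t>1$, so $x\notin\Cu$ by Lemma \ref{lemma:before}. As $\Cu$ also misses $N$, it lies in $\overline{\Se}$.
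\end{proof}

\subsection{The Topology of the Complements}
The homotopies below are those of \cite{BP24}. Only the verification of their continuity is different.

\begin{thm}\label{thm:deform}
$N$ is a strong deformation retract of $M\setminus\Cu$. If $\rho$ is finite everywhere, then $\Cu$ is a strong deformation retract of $M\setminus N$.
\end{thm}
\begin{proof}
The homotopy $(s,x)\mapsto\exp^\nu((1-s)\Phi(x))$ is continuous, fixes $N$, ends in $N$, and preserves $M\setminus\Cu$ by Lemma \ref{lemma:before}.

Suppose $\rho$ is finite. For $x\notin N$, choose $\ell\bu\in\D_x$ with $\bu\in S(\nu)$, and put
\[
H(s,x)=\gamma_{\bu}\big((1-s)\ell+s\rho(\bu)\big)\in M\setminus N,\qquad 0\le s\le1 .
\]
If $x\notin\Cu$, there is only one choice. If $x\in\Cu$, then $\ell=\rho(\bu)$ by Lemma \ref{lemma:before}, and $H(s,x)=x$ for every choice. So $H$ is well defined and fixes $\Cu$. It starts at the identity and ends in $\Cu$. By Lemma \ref{lemma:open} and Proposition \ref{prop:rho}, every sequence $(s_j,x_j)\to(s,x)$ has a subsequence along which $H(s_j,x_j)\to H(s,x)$. Hence $H$ is continuous.
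\end{proof}

\begin{remark}\label{rmk:finite}
The cut times are finite whenever $M$ is compact. Without finiteness, the second assertion is false. If $N$ consists of two points of the Euclidean plane, then $\Cu$ is a line, whereas $M\setminus N$ is not simply connected.
\end{remark}

\end{document}
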